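\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fGr}[1][r]{f_{G,{#1}}}

\title{Realizing and Approximating Fixation Probabilities\\
       in the Generalized Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the Moran process on a graph, a single mutant of fitness~$r$ is
placed on a random vertex and its descendants either take over the graph
(fixation) or die out. We ask how the probability of fixation can depend
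on~$r$. Two constraints are known: it is non-decreasing in~$r$, and it equals
$1/n$ when $r=1$ and the graph has $n$ vertices. We show that, for large
populations, there are no others. Every non-decreasing function
$g\colon(0,\infty)\to[0,1]$ with $g(1)=0$ is the pointwise limit of the
fixation probabilities of a sequence of connected, unweighted, undirected
graphs. The degrees of these graphs, and the factor by which their absorption
time exceeds $n\log n$, can be made to grow arbitrarily slowly. In particular,
a graph can act as a filter, fixing nearly all mutants above a prescribed
fitness and nearly none below it. We show that the least possible width of
such a threshold is of order $\sqrt{\delta/\Delta}$, where $\delta$ and
$\Delta$ are the minimum and maximum degree. Finally, for every fixed $r>1$, we
approximate the fixation probability of any connected undirected $m$-edge graph
with relative error $\epsilon$ in time
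$\widetilde{\bigO}(m+\epsilon^{-2}\Delta/\delta)$. This is nearly linear in
the size of the graph; the best previous bound is cubic in~$n$ on dense graphs.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

The Moran process~\cite{Moran58} is a basic model of the competition between
natural selection and chance. Lieberman, Hauert and Nowak~\cite{LHN05} gave it
a spatial structure by placing one individual on each vertex of a graph~$G$.
Mutants have fitness $r>0$ and all other individuals have fitness~1. In each
step, a parent is drawn with probability proportional to fitness and its
offspring, which has the same type, replaces a uniformly random neighbour. If
$G$ is connected then, almost surely, the mutants eventually occupy every
vertex (\emph{fixation}) or none (\emph{extinction}). The \emph{fixation
probability} $\fGr$ is the probability of fixation from one mutant at a
uniformly random vertex. We call the map $r\mapsto\fGr$ the \emph{fixation
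curve} of~$G$. It describes how the population responds to mutations of
different quality.

Much of the work on this model asks which responses are possible. For $r>1$,
the fixation probability tends to $1-r^{-1}$ on large regular graphs and to
$1-r^{-2}$ on large stars~\cite{LHN05,BR08}. Lieberman et al.\ proposed
directed graphs, the superstars, with limit $1-r^{-k}$ for larger~$k$, but
D\'iaz et al.~\cite{DGMRSS13} showed that this formula fails for $k=5$.
\emph{Strong amplifiers}, whose fixation probability tends to~1, were
rigorously constructed by Galanis et al.~\cite{GGGLR17} among directed graphs,
and by Giakkoupis~\cite{Gia16} and Goldberg et al.~\cite{GLLMPP19} among
undirected graphs. Undirected graphs that suppress selection were found by
Mertzios et al.~\cite{MNRS13}, and \emph{strong suppressors}, whose fixation
probability tends to~0, are given in~\cite{Gia16,GLR20}. Alcalde Cuesta et
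al.~\cite{AGL18} found by computation that some small graphs amplify for some
values of~$r$ and suppress for others. Against these examples stand two general
laws: $\fGr[1]=1/n$ for graphs of order~$n$~\cite{DGMRSS14}, and $\fGr$ is
non-decreasing in~$r$~\cite{DGRS16}.

Our main result is that, in the limit of large populations, these two laws are
the only ones (Theorem~\ref{thm:main}). A function $g\colon(0,\infty)\to[0,1]$
is the pointwise limit of the fixation curves of a sequence of connected
undirected graphs of orders tending to infinity if, and only if, it is
non-decreasing and $g(1)=0$. Strong amplifiers and strong suppressors are the
two extreme cases. Directed edges give no further limits. Every curve
$1-r^{-k}$ is attained by undirected graphs, and a single graph can switch
between amplification and suppression any number of times.

This freedom costs almost nothing in time. For $r>1$, the process on the
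complete graph ends after $\Theta(n\log n)$ steps in expectation~\cite{DGRS16}.
Tkadlec et al.~\cite{TPCN21} showed that strong amplifiers must be slower than
this, and constructed weighted ones that are only marginally slower. We realize
every admissible curve, without weights, with an arbitrarily slowly growing
loss.

The building block is a \emph{filter}: a graph whose fixation curve rises from
nearly~0 to nearly~1 in a short interval around a prescribed fitness $t>1$. We
are not aware of any earlier family with this behaviour. We also determine how
sharp a filter can be. Let $\kappa$ be the ratio of the maximum degree to the
minimum degree. At any fixed $r>1$, every fixation curve has slope
$\bigO(\sqrt\kappa)$ (Theorem~\ref{thm:slope}), and our filters attain this
bound (Theorem~\ref{thm:tight}).

Since the curve of a given graph can be almost anything, one would like to
evaluate it quickly. A \emph{fully polynomial randomized approximation scheme}
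(FPRAS) takes $G$ and $\epsilon\in(0,1)$ and, in time polynomial in $n$ and
$1/\epsilon$, returns a number that lies in
$[(1-\epsilon)\fGr,(1+\epsilon)\fGr]$ with probability at least~$\frac34$.
D\'iaz, Goldberg, Mertzios, Richerby, Serna and Spirakis~\cite{DGMRSS14} gave
the first FPRAS for undirected graphs and $r>1$; it simulates
$\bigO(n^8\epsilon^{-4})$ steps. Chatterjee, Ibsen-Jensen and
Nowak~\cite{CIN17} improved on this by simulating only the steps that change
the state, each in time proportional to the maximum degree~$\Delta$. Goldberg,
Lapinskas and Richerby~\cite{GLR20} also stop each simulation once fixation is
very likely, an idea first considered in~\cite{BDS10}. On graphs with $m$ edges
and average degree $\bar d$, their running time is
$\bigO(m+\Delta^2\bar d\,\epsilon^{-2}\log(\bar d/\epsilon))$. This is
excellent when $\Delta$ is small, but it is cubic in~$n$ on dense graphs and
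quadratic on sparse graphs with a vertex of linear degree.

We give an FPRAS that takes time $\widetilde\bigO(m+\kappa\epsilon^{-2})$ on
every connected undirected graph (Theorem~\ref{thm:fpras}), where
$\widetilde\bigO$ hides factors polylogarithmic in $n/\epsilon$. Note that
$\kappa<n$. The main ingredient is a way to simulate each change of state
exactly in polylogarithmic expected time, whatever the degrees, after
decomposing the graph into expanders.

\paragraph{Notation.} Unless stated otherwise, $G=(V,E)$ is a connected, simple,
undirected graph with $n\geq2$ vertices and $m$ edges. Its minimum and maximum
degrees are $\delta$ and~$\Delta$, and $\kappa=\Delta/\delta$. We write
$x\sim y$ if $x$ and~$y$ are adjacent. A \emph{state} is the set $S\subseteq V$
of mutants, and $S+y$ and $S-x$ are the states obtained by adding or removing
one vertex. We write $\partial S$ for the set of pairs $(x,y)$ with $x\in S$,
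$y\notin S$ and $x\sim y$. The fixation probability from~$S$ is $\fGr(S)$, and
$\fGr(x)=\fGr(\{x\})$. The \emph{absorption time} is the number of steps taken
to reach $\emptyset$ or~$V$. As in~\cite{DGMRSS14}, we put
\[
    \phi(S)=\sum_{x\in S}\frac1{\deg x}
    \qquad\text{and}\qquad
    Q(x)=\sum_{y\sim x}\frac1{\deg y}\,.
\]

\paragraph{Organization of the paper.} Section~\ref{sec:Steps} contains the
general estimates that we need. We construct filters in
Section~\ref{sec:Filter} and combine them to prove the main theorem in
Section~\ref{sec:Curves}. Section~\ref{sec:Slope} gives the matching bounds on
the slope. The approximation scheme is in Section~\ref{sec:FPRAS}, which
depends only on Section~\ref{sec:Steps}.

\section{Bounding the number of steps}
\label{sec:Steps}

Each pair $(x,y)\in\partial S$ gives two \emph{moves} from the state~$S$: a move
to $S+y$, with \emph{rate} $r/\deg x$, and a move to $S-x$, with rate
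$1/\deg y$. A step of the Moran process makes each move with probability equal
to its rate divided by the total fitness $n+(r-1)|S|$, and otherwise changes
nothing. Deleting the steps that change nothing leaves the \emph{active
process} $(X_i)_{i\geq0}$, which chooses moves with probability proportional to
their rates and has the same fixation probabilities. Let $\tau$ be its
absorption time and let $\Lambda(S)$ be the total rate of the moves from~$S$.
For a function $F$ on states, the expected change in~$F$ in an active step
from~$S$ is $\gen F(S)/\Lambda(S)$, where
\[
    \gen F(S)=\sum_{(x,y)\in\partial S}\left(
        r\,\frac{F(S+y)-F(S)}{\deg x}+\frac{F(S-x)-F(S)}{\deg y}\right).
\]
The chain is finite, so $\tau$ has an exponential tail. This justifies all our
uses of the optional stopping theorem. Note that the moves that remove a given
mutant~$x$ have total rate at most $Q(x)$.

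We use three known results.

\begin{lemma}
\label{lem:known}
\begin{enumerate}
\item[(i)] $\fGr[1]=1/n$ \textup{\cite[Lemma~1]{DGMRSS14}}.
\item[(ii)] $\fGr$ is non-decreasing in~$r$ \textup{\cite[Corollary~7]{DGRS16}}.
\item[(iii)] If $r>1$ then $\fGr(S)\geq1-r^{-\delta\phi(S)}$ for every
    state~$S$ \textup{\cite[Lemma~6]{Gia16}}.
\end{enumerate}
\end{lemma}

Parts (i) and~(ii) also hold for strongly connected digraphs: (ii) is proved in
that generality, and the colouring argument for~(i) needs only that absorption
is almost sure. A short proof of~(iii) can be found in~\cite{GLR20}.

By part~(iii), the outcome is essentially decided once $\delta\phi$ is large.
For an integer $h\geq0$, let $\sigma_h$ be the least~$i$ such that $i=\tau$ or
$\delta\phi(X_i)\geq h$. The next lemma bounds the number of moves made before
this time. It rests on the drift calculation of~\cite{DGMRSS14}.

\begin{lemma}
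\label{lem:steps}
Let $r>1$ and $h\geq1$, let $X_0$ be a single vertex and let
$\sigma\leq\sigma_h$ be a stopping time. Then
\[
    \expect[\sigma]\leq1+\frac{2r}{r-1}\,\kappa\,(h+1)\,
        \prob[X_\sigma\neq\emptyset]\,.
\]
\end{lemma}
\begin{proof}
Put $D(S)=\sum_{(x,y)\in\partial S}(\deg x\deg y)^{-1}$. In the sum defining
$\gen\phi(S)$, the moves that add a mutant contribute $rD(S)$ and those that
remove one contribute $-D(S)$. Let $\Gamma$ be the sum of the increases
in~$\phi$ up to time~$\sigma$. The sum of the decreases then has expectation
$\expect[\Gamma]/r$, so
\[
    \Big(1-\frac1r\Big)\expect[\Gamma]
    =\expect[\phi(X_\sigma)]-\phi(X_0)
    \leq\frac{h+1}{\delta}\,\prob[X_\sigma\neq\emptyset]\,.
\]
The inequality holds because $\delta\phi(X_0)\leq1$ and $\delta\phi$ changes by
at most~1 in each move. Each new mutant adds at least $1/\Delta$ to~$\Gamma$,
and the number of removals exceeds the number of additions by at most one.
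Hence $\sigma\leq1+2\Delta\Gamma$.
\end{proof}

We will also need fast absorption on expanders of bounded degree. For regular
graphs, this was shown in~\cite{DGRS16}.

\begin{lemma}
\label{lem:fast}
For all $R\geq2$, $\Delta_0$ and $\eta>0$ there is a constant~$A$ with the
following property. Suppose that $\Delta\leq\Delta_0$, that
$|\partial S|\geq\eta\min\{|S|,n-|S|\}$ for all~$S$, and that $r$ or $1/r$ lies
in $[1+1/R,R]$. Then, from any state, the expected absorption time of the Moran
process on~$G$ is at most $An\log n$.
\end{lemma}
\begin{proof}
By exchanging the two types, we may assume that $r>1$. With $D(S)$ as above,
$\gen\phi(S)=(r-1)D(S)$ and $\Lambda(S)\leq(r+1)\Delta D(S)$. So each active
step increases $\phi$ in expectation by at least
$\mu=1/((2R+1)\Delta_0)$, and $\phi(X_i)-\mu i$, stopped at~$\tau$, is a
submartingale whose increments have absolute value at most~2.

Fix an integer~$j$ and consider the first time that $\phi\in[j,j+1)$. If the
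process is unabsorbed and $\phi<j+1$ after $i>1/\mu$ further active steps, then
the submartingale has fallen by at least $\mu i-1$. By Azuma's inequality, this
has probability at most $\exp(-(\mu i-1)^2/(8i))$, which is summable in~$i$.
The expected number of active steps taken from states with $\phi\in[j,j+1)$ is
therefore bounded by a constant depending only on~$\mu$.

An unabsorbed state $S$ of this kind has $|S|\geq\max\{1,j\}$ and
$n-|S|\geq\max\{1,\phi(V)-j-1\}$. The expected number of steps that the Moran
process takes to leave it is at most
\[
    \frac{rn}{\Lambda(S)}\leq\frac{rn\Delta}{|\partial S|}
    \leq\frac{Rn\Delta_0}{\eta}
       \left(\frac1{\max\{1,j\}}+\frac1{\max\{1,\phi(V)-j-1\}}\right).
\]
Summing over $0\leq j\leq\phi(V)\leq n$ gives the result.
\end{proof}

\section{Filtering by fitness}
\label{sec:Filter}

Throughout this section, $R\geq2$ is real and $u$ and~$k$ are integers with
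\[
    u\geq64R^2\qquad\text{and}\qquad k\geq u^2.
\]
The parameter $u$ will control the error probability and $k$ the width of the
threshold. Put $d=uk^2$ and $q=u^2k^4$. Let $c$ be a positive integer, put
$N=q+c$, and suppose that the \emph{threshold}
\[
    t=\frac Nc=1+\frac qc
\]
lies in $[1+1/R,R]$. In particular, $c\leq Rq$.

The \emph{filter} with these parameters has four classes of vertices: a
\emph{core} $C$ of size~$c$, a set $H$ of $q$ \emph{hubs}, a \emph{bulk} $B$ of
size~$kq$, and a set $Z$ of $q/k$ \emph{guards}. Its edges are as follows.
\begin{itemize}
\item The $N$ vertices of $C\cup H$ form a clique.
\item The hubs are divided into $q/d$ groups of size~$d$, and the bulk into
    $q/d$ groups of size~$kd$. Every hub in the $i$th group is adjacent to
    every bulk vertex in the $i$th group.
\item Every guard is adjacent to $k^2$ bulk vertices, and every bulk vertex is
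    adjacent to exactly one guard.
\end{itemize}
The filter is connected. The degrees in $C$, $H$, $B$ and~$Z$ are $N-1$,
$N-1+kd$, $d+1$ and~$k^2$, respectively. The bulk, hubs and core are arranged
much as in the amplifiers of~\cite{Gia16,GLLMPP19}, and a small class of
low-degree vertices also appears in the suppressors of~\cite{Gia16,GLR20}. The
threshold comes from making the number of hubs proportional to the size of the
core.

Informally, the filter works as follows. Almost all vertices are in the bulk. A
mutant there survives for a time of order~$k^2$, until its guard replaces it,
and it is unlikely to convert the guard or another bulk vertex. It does convert
about $k^2$ hubs. Each of these is overwritten from the bulk after a time of
order~$1/k$, so about $k$ descendants reach the core. A core mutant dies at
rate close to~1. The offspring that it sends to hubs are wasted, so it
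reproduces at effective rate $rc/N=r/t$. Thus, the initial mutant gets about
$k$ attempts at a branching process that is supercritical precisely when $r>t$.

We need to analyse filters inside larger graphs. Say that $G$ \emph{hosts} the
filter if it contains it as an induced subgraph, only guards have neighbours
outside it, every guard has degree at most $2k^2$ in~$G$, and $G$ has minimum
degree at least~$k^2$. The filter hosts itself.

\begin{lemma}
\label{lem:below}
If $G$ hosts the filter and $r\leq(1-u/k)\,t$, then $\fGr(v)\leq4R/u$ for every
$v\in B$.
\end{lemma}
\begin{proof}
Give the vertices of $B$, $H$ and~$C$ the weights
\[
    w_B=\frac{4R}{u}\,,\qquad w_H=\frac1d\,,\qquad w_C=\frac{k}{4Rd}\,,
\]
and give every other vertex of~$G$ weight~1. Write $w(S)$ for the total weight
of~$S$. We claim that $\gen w(S)\leq0$ whenever $w(S)<1$.

Such a state is contained in $B\cup H\cup C$. It satisfies $|S\cap B|<u$ and,
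since $w_C\geq w_H$, it satisfies $|S\cap(H\cup C)|<d$. We have
$\gen w(S)\leq\sum_{x\in S}\big(I(x)-w(x)Q_S(x)\big)$, where
\[
    I(x)=\frac r{\deg x}\sum_{y\sim x}w(y)
    \qquad\text{and}\qquad
    Q_S(x)=\sum_{y\sim x,\ y\notin S}\frac1{\deg y}\,.
\]
We check that $I(x)\leq w(x)Q_S(x)$ for each $x\in S$, using $r\leq R$.

Suppose $x\in B$. Its guard is not a mutant, so $Q_S(x)\geq1/(2k^2)$, while
\[
    I(x)=\frac{r(1+dw_H)}{d+1}\leq\frac{2R}{d}=\frac{w_B}{2k^2}\,.
\]

Suppose $x\in H$. Its neighbours in the bulk give
$Q_S(x)\geq(kd-u)/(d+1)\geq k/2$. Since $\deg x\geq N\geq q$ and
$kd/q=1/(uk)=k/d$,
\[
    I(x)\leq R\Big(\frac{kd}{q}\,w_B+w_H+w_C\Big)
        =\frac kd\Big(\frac{4R^2}{u}+\frac Rk+\frac14\Big)
        \leq\frac k2\,w_H\,.
\]

Finally, suppose $x\in C$. It has at least $N-d$ non-mutant neighbours, each of
degree less than $N+kd$, so
\[
    Q_S(x)\geq\frac{N-d}{N+kd}\geq1-\frac{(k+1)d}{q}\geq1-\frac1k\,.
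\]
Since $(c-1)/(N-1)\leq1/t$ and $q\leq N-1$,
\[
    I(x)\leq\frac rt\,w_C+Rw_H
        \leq\Big(1-\frac uk+\frac{4R^2}{k}\Big)w_C
        \leq\Big(1-\frac1k\Big)w_C\,.
\]

This proves the claim. So $w(X_i)$, stopped when $X_i=\emptyset$ or
$w(X_i)\geq1$, is a non-negative supermartingale. Starting from~$\{v\}$, it
reaches~1 with probability at most~$w_B$, and fixation requires it to do so.
\end{proof}

\begin{lemma}
\label{lem:above}
If $G$ hosts the filter and $r\geq(1+u/k)\,t$, then $\fGr(v)\geq1-33R/u$ for
every $v\in B$.
\end{lemma}
\begin{proof}
Let $K=\lceil uN/k^2\rceil$ and $\omega=u/(2k)$. Note that $\omega\leq1$ and
$K\leq2uRc/k^2\leq c/k$. We first show that the core is likely to acquire $K$
mutants.

For a state~$S$, let $a=1$ if $v\in S$ and $a=0$ otherwise, let $b=1$ if $S$
contains a hub and $b=0$ otherwise, and let $j=|S\cap C|$. Define
\[
    U(S)=\Big(1+\frac u{64}\Big)^{-a}
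         \Big(1+\frac\omega{4k}\Big)^{-b}(1+\omega)^{-j}.
\]
We claim that $\gen U(S)\leq0$ whenever $j<K$. Each move changes at most one of
$a$, $b$ and~$j$, so we bound the three contributions to $\gen U(S)/U(S)$
separately. From the degrees,
\[
    Q(x)\leq1\ \text{ for }x\in C,\qquad
    Q(x)\leq k+1\leq2k\ \text{ for }x\in H,\qquad
    Q(v)\leq\frac1{k^2}+\frac dq\leq\frac2{k^2}\,.
\]

\emph{Moves that change $j$.} A mutant in $C\cup H$ has degree at most
$(1+1/k)N$ and has at least $(1-1/k)c$ non-mutant neighbours in~$C$. It
therefore creates new core mutants at rate at least
\[
    \frac rt\cdot\frac{1-1/k}{1+1/k}
    \geq\Big(1+\frac uk\Big)\Big(1-\frac2k\Big)
    \geq1+\frac{u-4}{k}\geq1+\omega\,.
\]
So $j$ increases at rate at least $(j+b)(1+\omega)$, and it decreases at rate at
most~$j$. These moves contribute at most
\[
    -(j+b)(1+\omega)\,\frac{\omega}{1+\omega}+j\omega=-b\omega\,.
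\]

\emph{Moves that change $b$.} If $b=1$, such a move must remove the only mutant
hub. This has rate at most $2k$, so it contributes at most $\omega/2$. If $b=0$,
then $b$ increases at rate at least $ard/(d+1)\geq a/2$, which contributes at
most
\[
    -\frac a2\cdot\frac{\omega/(4k)}{1+\omega/(4k)}\leq-\frac{a\omega}{16k}\,.
\]

\emph{Moves that change $a$.} Adding $v$ decreases~$U$. Removing $v$ contributes
at most $a\cdot(2/k^2)\cdot(u/64)=a\omega/(16k)$.

If $b=1$, the total is at most $-\omega+\omega/2+\omega/(16k)<0$, and if $b=0$
it is at most~0. This proves the claim.

Start from $\{v\}$ and stop when the state is empty or $j=K$; one of these
happens almost surely. Since $U(\emptyset)=1$, the probability of stopping
at~$\emptyset$ is at most $U(\{v\})\leq64/u$. Otherwise, we stop at a state $S$
with $\delta\phi(S)\geq k^2K/N\geq u$. By Lemma~\ref{lem:known}(iii), the
probability of extinction from~$S$ is at most
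$r^{-u}\leq(1+1/R)^{-u}\leq R/u$. Finally, $64+R\leq33R$.
\end{proof}

\begin{corollary}
\label{cor:filter}
Suppose that $G$ hosts the filter and that the initial mutant is a uniformly
random vertex of the filter. The probability of fixation in~$G$ is at most
$34R/u$ if $r\leq(1-u/k)\,t$, and at least $1-34R/u$ if $r\geq(1+u/k)\,t$.
\end{corollary}
\begin{proof}
The filter has $kq$ vertices in the bulk and at most $(R+2)q$ others. So the
initial mutant misses the bulk with probability at most $(R+2)/k\leq R/u$. Now
apply Lemmas \ref{lem:below} and~\ref{lem:above}.
\end{proof}

Any $t^*>1$ can be approximated by thresholds. If $t^*$ lies in the interior of
$[1+1/R,R]$ and $k$ is large, then $c=\lceil q/(t^*-1)\rceil$ is admissible and
gives
\begin{equation}
\label{eq:round}
    |t-t^*|\leq R^2/q\,.
\end{equation}

\section{Realizing fixation curves}
\label{sec:Curves}

A non-decreasing function is a limit of averages of step functions, and a
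filter realizes one step. We therefore join many filters with different
thresholds. Corollary~\ref{cor:filter} refers to fixation in the whole host
graph, so a mutant that passes the test of its own filter goes on to take over
the others, even those whose thresholds exceed its fitness.

\begin{theorem}
\label{thm:finite}
Let $1<r_1<\dots<r_s$, let $0\leq p_1\leq\dots\leq p_s\leq1$ and let
$\epsilon>0$. There are constants $\Delta_0$ and $\eta>0$ such that, for every
sufficiently large~$n$, there is a connected graph $G$ of order~$n$ with
\[
    |\fGr[r_j]-p_j|\leq\epsilon\qquad\text{for }1\leq j\leq s,
\]
with maximum degree at most~$\Delta_0$, and with
$|\partial S|\geq\eta\min\{|S|,n-|S|\}$ for all~$S$. In particular, the expected
absorption time is $\bigO(n\log n)$ for each fixed $r\neq1$.
\end{theorem}
\begin{proof}
Put $r_0=1$, $r_{s+1}=r_s+1$, $p_0=0$ and $p_{s+1}=1$. For $1\leq i\leq s+1$,
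let $\alpha_i=p_i-p_{i-1}$ and $t_i^*=(r_{i-1}+r_i)/2$. Choose $R\geq2$ so that
every $t_i^*$ lies in the interior of $[1+1/R,R]$, and then $u\geq64R^2$ so that
$34R/u\leq\epsilon/2$. By~\eqref{eq:round}, for large enough~$k$ there are
filters $F_1,\dots,F_{s+1}$, all with parameters $R$, $u$ and~$k$, whose
thresholds satisfy
\begin{equation}
\label{eq:separate}
    r_{i-1}\leq(1-u/k)\,t_i\qquad\text{and}\qquad(1+u/k)\,t_i\leq r_i\,.
\end{equation}
Fix these filters and let $n_i$ be the order of~$F_i$.

Given a large~$n$, take $\lfloor\alpha_i(n-k^2-1)/n_i\rfloor$ disjoint copies
of~$F_i$ for each~$i$. The number of vertices left over is between $k^2+1$ and
$k^2+1+\sum_in_i$; make them into a clique. Call the filters and the clique
\emph{blocks}. Each block is connected and has at most $n_0$ vertices, for some
$n_0$ independent of~$n$. Choose one vertex of each block as its \emph{port},
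taking a guard whenever the block is a filter. Join the ports by a graph of
maximum degree at most~4 in which every set containing at most half of the
ports has at least $\eta_0$ outgoing edges per member, where $\eta_0>0$ is an
absolute constant. Such graphs exist for all large orders: take a random cubic
graph~\cite{Bol88} and, if the order is odd, add a pendant vertex. This
defines~$G$.

The graph $G$ is connected, its maximum degree is bounded independently of~$n$,
and it hosts each of its filters. Let $r=r_j$. By~\eqref{eq:separate} and
Corollary~\ref{cor:filter}, a mutant placed uniformly in a copy of~$F_i$
reaches fixation with probability at least $1-\epsilon/2$ if $i\leq j$, and at
most $\epsilon/2$ if $i>j$. As $n\to\infty$, the proportion of vertices in
copies of~$F_i$ tends to~$\alpha_i$. Since $\sum_{i\leq j}\alpha_i=p_j$, we
have $|\fGr[r_j]-p_j|\leq\epsilon$ for large~$n$.

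It remains to check the expansion. Let $S\subseteq V$. Since $\partial S$ and
$\partial(V\setminus S)$ have the same size, we may assume that $S$ contains at
most half of the ports. It then contains at most $|\partial S|/\eta_0$ of them.
Any block that meets $S$ but has its port outside~$S$ contains an edge
of~$\partial S$. Hence $|S|\leq n_0(1+1/\eta_0)|\partial S|$. The bound on the
absorption time follows from Lemma~\ref{lem:fast}.
\end{proof}

We can now characterize the limits of fixation curves.

\begin{theorem}
\label{thm:main}
For a function $g\colon(0,\infty)\to[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are connected undirected graphs $G_n$, of order~$n$, such that
    $f_{G_n,r}\to g(r)$ for every $r>0$.
\item[(ii)] There is a sequence of strongly connected digraphs, with orders
    tending to infinity, whose fixation probabilities tend to $g(r)$ for every
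    $r>0$.
\item[(iii)] $g$ is non-decreasing and $g(1)=0$.
\end{enumerate}
Further, if these hold and $\xi(n)$ is any function tending to infinity, the
graphs in~(i) can be chosen so that, for each $r\neq1$ and all sufficiently
large~$n$, the maximum degree of~$G_n$ is at most $\xi(n)$ and the expected
absorption time is at most $\xi(n)\,n\log n$.
\end{theorem}
\begin{proof}
Clearly (i) implies~(ii), and (ii) implies~(iii) by parts (i) and~(ii) of
Lemma~\ref{lem:known}. Assume~(iii). A monotone function has countably many
discontinuities, so we can choose a dense sequence $\rho_1,\rho_2,\dots$ of
distinct points of $(1,\infty)$ that includes every discontinuity of~$g$ in
that interval.

For each $s\geq2$, apply Theorem~\ref{thm:finite} to the points
$\rho_1,\dots,\rho_s$, in increasing order, with the values of~$g$ as targets
and with $\epsilon=1/s$. This gives graphs $G_{s,n}$ for all large~$n$. By
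Lemma~\ref{lem:fast}, there is a constant $A_s$ such that $G_{s,n}$ has maximum
degree at most~$A_s$, and has expected absorption time at most $A_sn\log n$
whenever $r$ or $1/r$ lies in $[1+1/s,s]$. Choose $\nu_2<\nu_3<\cdots$ so that
$G_{s,n}$ exists and $\xi(n)\geq A_s$ for all $n\geq\nu_s$. Put $G_n=G_{s,n}$ for
$\nu_s\leq n<\nu_{s+1}$, choosing the finitely many remaining graphs
arbitrarily. The bounds on degree and absorption time are then immediate.

By construction, $f_{G_n,\rho_i}\to g(\rho_i)$ for every~$i$. Any other $r>1$ is
a point of continuity of~$g$ and has points $\rho_i$ arbitrarily close to it on
both sides, so $f_{G_n,r}\to g(r)$ by monotonicity. For $r\leq1$, we have
$f_{G_n,r}\leq1/n$ and $g(r)=0$.
\end{proof}

The degrees cannot always be bounded. Every connected graph has extinction
probability at least $n/(288r^2m)$ for $r>1$~\cite{GLLMPP19}, so the average
degree must tend to infinity if $g$ takes the value~1.

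Theorem~\ref{thm:finite} also shows that the changes of regime observed
in~\cite{AGL18} can be arbitrarily numerous.

\begin{corollary}
For every~$s$, there is a connected graph $G$, of some order~$n$, such that
$\fGr-f_{K_n,r}$ changes sign at least $s$ times in the range $r>1$.
\end{corollary}
\begin{proof}
Let $r_j=j+1$ for $1\leq j\leq2s$, and choose $p_{2i-1}=p_{2i}$ strictly between
$1-1/r_{2i-1}$ and $1-1/r_{2i}$. Since $f_{K_n,r}\to1-1/r$, it suffices to apply
Theorem~\ref{thm:finite} with $\epsilon$ small and $n$ large.
\end{proof}

\section{Bounding the slope}
\label{sec:Slope}

In the limit, a fixation curve can jump. We now show that the steepness of the
curve of a finite graph is limited by its degree ratio. The reason is that the
outcome is decided within about $\kappa$ moves, and each move carries only a
bounded amount of information about~$r$. The argument is a likelihood-ratio
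calculation of the kind used by O'Donnell and Servedio~\cite{OS07} for decision
trees.

\begin{theorem}
\label{thm:slope}
For every connected graph~$G$ and every $r>1$,
\[
    \frac{\mathrm d\fGr}{\mathrm dr}\leq A(r)\sqrt\kappa\,,
    \qquad\text{where}\quad
    A(r)=\frac{1}{\sqrt{r(r-1)}}\sum_{h\geq1}r^{-(h-1)/2}\sqrt{h+1}\,.
\]
\end{theorem}
\begin{proof}
It is enough to prove the bound for $\fGr(x)$, for each vertex~$x$. Start the
active process from $\{x\}$, and let $\pi(S)$ be the probability that the move
from~$S$ adds a mutant. The rates of these moves are proportional to~$r$ and the
other rates do not depend on~$r$. So the derivative with respect to $\ln r$ of
the logarithm of the probability of a move is $1-\pi(S)$ if it adds a mutant,
and $-\pi(S)$ if it removes one. Let $M_i$ be the sum of these derivatives over
the first $i$ moves. This is a martingale, with $M_0=0$, whose increments have
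conditional variance at most~$\frac14$.

Let $\mathcal E$ be the event of extinction, and write $\prob[\mathcal E]$ as a
sum over trajectories. We may differentiate term by term, because
$|M_\tau|\leq\tau$ and the exponential tail bound for~$\tau$ is locally uniform
in~$r$. This gives
\[
    r\,\frac{\mathrm d\fGr(x)}{\mathrm dr}
    =-\expect[M_\tau\mathbf 1_{\mathcal E}]\,.
\]
Partition $\mathcal E$ into the events
$\mathcal E_h=\{X_{\sigma_{h-1}}\neq\emptyset,\ X_{\sigma_h}=\emptyset\}$ for
$h\geq1$. On $\mathcal E_h$, we have $\tau=\sigma_h$ and
$\delta\phi(X_{\sigma_{h-1}})\geq h-1$. By Lemma~\ref{lem:known}(iii) and the
strong Markov property, $\prob[\mathcal E_h]\leq r^{-(h-1)}$. By
Lemma~\ref{lem:steps},
\[
    \expect[M_{\sigma_h}^2]\leq\tfrac14\,\expect[\sigma_h]
    \leq\frac{r}{r-1}\,\kappa\,(h+1)\,.
\]
The Cauchy--Schwarz inequality now gives
\[
    \big|\expect[M_\tau\mathbf 1_{\mathcal E}]\big|
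    \leq\sum_{h\geq1}\sqrt{\prob[\mathcal E_h]\,\expect[M_{\sigma_h}^2]}
    \leq rA(r)\sqrt\kappa\,.\qedhere
\]
\end{proof}

The function $A$ is bounded on compact subsets of $(1,\infty)$. So, near a fixed
fitness $t^*>1$, no fixation curve can rise by a constant amount over an
interval of length $o(1/\sqrt\kappa)$. Filters match this bound.

\begin{theorem}
\label{thm:tight}
For every $t^*>1$ and $\epsilon>0$, there are a constant $A$ and connected
graphs~$G$, with arbitrarily large degree ratio~$\kappa$, such that
\[
    \fGr\leq\epsilon\ \text{ for }r\leq t^*-\frac A{\sqrt\kappa}
    \qquad\text{and}\qquad
    \fGr\geq1-\epsilon\ \text{ for }r\geq t^*+\frac A{\sqrt\kappa}\,.
\]
\end{theorem}
\begin{proof}
Fix $R\geq2$ with $t^*$ in the interior of $[1+1/R,R]$, and fix $u\geq64R^2$ with
$34R/u\leq\epsilon$. For large~$k$, let $G$ be a filter
satisfying~\eqref{eq:round}. By Corollary~\ref{cor:filter}, the two conclusions
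hold once $|r-t^*|\geq Ru/k+R^2/q$, and this quantity is at most $2Ru/k$. We have
$\delta=k^2$ and $q\leq\Delta\leq(R+2)q$, so
$u^2k^2\leq\kappa\leq(R+2)u^2k^2$. We may therefore take $A=2Ru^2\sqrt{R+2}$.
\end{proof}

\section{Approximation algorithms}
\label{sec:FPRAS}

In this section, $r>1$ is a fixed rational number, on which implicit constants
may depend. The graph is given by adjacency lists, and we work in the usual
random-access model with words of $\bigO(\log(n/\epsilon))$ bits and a source of
uniformly random integers.

The obstacle to fast simulation is the choice of a pair in~$\partial S$. Keeping
$\partial S$ explicitly costs time $\deg x$ whenever $x$ changes type. Trying
random edges is slow when $\partial S$ is small compared with the number of
edges on either side. In an expander, however, $\partial S$ is never small in
this sense, so we first split $G$ into expanders.

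For a graph~$P$ and a set~$S$, let $\vol_P(S)$ be the sum of the degrees in~$P$
of the vertices of $P$ that lie in~$S$, and let
\[
    \mu_P(S)=\min\{\vol_P(S),\vol_P(V(P)\setminus S)\}\,.
\]
The graph $P$ has \emph{conductance at least}~$\gamma$ if, for every~$S$, at
least $\gamma\mu_P(S)$ of its edges have exactly one end in~$S$. We use the
following result of Saranurak and Wang~\cite[Theorem~1.2]{SW19}. Given a graph
with $m$ edges and $\gamma\in(0,1)$, a randomized algorithm running in time
$\bigO(\gamma^{-1}m\log^4m)$ finds, with high probability, a partition of the
vertices such that each part induces a subgraph of conductance at
least~$\gamma$ and $\bigO(\gamma m\log^3m)$ edges run between different parts.

Define the \emph{level} of an edge $xy$ of~$G$ to be the integer~$j$ with
$2^j\leq\min\{\deg x,\deg y\}<2^{j+1}$. Iterating the decomposition in the
standard way gives the following.

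\begin{lemma}
\label{lem:pieces}
In time $\bigO(m\log^8n)$ we can find, with probability $1-o(1)$, a partition of
the edges of~$G$ into subgraphs, called pieces, such that all edges of a piece
have the same level, every piece has conductance $\Omega(\log^{-3}n)$, and every
vertex lies in $\bigO(\log^2n)$ pieces.
\end{lemma}
\begin{proof}
For each of the $\bigO(\log n)$ levels, take the graph formed by the edges of
that level, and let $G'$ be the disjoint union of these graphs. Decompose $G'$
with $\gamma$ a small enough constant multiple of $\log^{-3}n$, so that at most
half of the edges run between parts. The edges inside a part form a connected
graph, so they have a single level; make them a piece. Delete all these edges,
discard isolated vertices and repeat. No edges remain after $\bigO(\log n)$
rounds and, in each round, a vertex of~$G$ joins at most one piece of each
level.

To keep the failure probability polynomially small in~$n$ when only $m'<m$ edges
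remain, we decompose $\lceil m/m'\rceil$ disjoint copies of the remaining graph
and use the copy with the fewest edges between parts. Each round takes time
$\bigO(m\log^7n)$.
\end{proof}

\begin{lemma}
\label{lem:sampler}
Given the pieces of Lemma~\ref{lem:pieces}, we can build in time
$\bigO(m\log n)$ a data structure that stores a state~$S$, initially empty, and
supports two operations: changing the type of a vertex, in time
$\bigO(\log^3n)$; and, if $S\notin\{\emptyset,V\}$, sampling the next move of the
active process, with exactly the right distribution, in expected time
$\bigO(\log^4n)$.
\end{lemma}
\begin{proof}
A balanced binary tree of partial sums stores non-negative weights, and allows
us to change a weight, or to sample an item with probability proportional to its
weight, in time $\bigO(\log n)$. For each piece~$P$, we keep two such trees, one
for its mutants and one for its non-mutants, with vertices weighted by their
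degrees in~$P$. These give $\mu_P(S)$. In one further tree, each piece $P$ of
level~$j$ has weight $2^{-j}\mu_P(S)$; let $\Xi$ be the total of these weights.
Changing the type of a vertex affects $\bigO(\log^2n)$ pieces, so it takes time
$\bigO(\log^3n)$.

To sample a move, we repeat the following trial until it succeeds. Note that
$\Xi>0$ because $\partial S\neq\emptyset$.
\begin{enumerate}
\item Choose a piece~$P$, of level $j$ say, with probability
    $2^{-j}\mu_P(S)/\Xi$.
\item Take the type that has smaller volume in~$P$, breaking ties in favour of
    the mutants. Choose a vertex of that type with probability proportional to
    its degree in~$P$, and then a uniformly random edge of~$P$ at that vertex.
\item If the ends of the edge have the same type, fail. Otherwise, let $x$ be the
    mutant end and $y$ the other. Return the move to $S+y$ with probability
    $2^jr/((r+1)\deg x)$, return the move to $S-x$ with probability
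    $2^j/((r+1)\deg y)$, and otherwise fail.
\end{enumerate}
By the definition of level, the two probabilities in the last step have sum at
most~1 and at least $1/(2r+2)$.

An edge of~$P$ whose ends have different types has exactly one end of the type
taken in step~2. It is therefore chosen with probability
$(2^{-j}\mu_P(S)/\Xi)/\mu_P(S)=2^{-j}/\Xi$. It follows that a trial returns each
move with probability equal to its rate divided by $(r+1)\Xi$, so the first
successful trial has the required distribution. Whichever piece is chosen, its
conductance ensures that the ends of the edge have different types with
probability $\Omega(\log^{-3}n)$. The expected number of trials is thus
$\bigO(\log^3n)$, and each takes time $\bigO(\log n)$.
\end{proof}

The algorithm stops each simulation early, as in~\cite{GLR20}. Instead of fixing
the number of simulations, it runs until it has seen a fixed number of
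successes, as in the stopping rule of Dagum et al.~\cite{DKLR00}. This suits
Lemma~\ref{lem:steps}, by which simulations are cheap on average when successes
are rare.

\begin{theorem}
\label{thm:fpras}
For every fixed rational $r>1$, there is an FPRAS for $\fGr$ on connected
undirected graphs with running time
\[
    \bigO\big(m\log^8n+\kappa\,\epsilon^{-2}\log(2/\epsilon)\log^4n\big)\,.
\]
\end{theorem}
\begin{proof}
Graphs of bounded order can be solved exactly, so we may assume that the
algorithm of Lemma~\ref{lem:pieces} fails with probability at most
$\frac1{20}$. Let $h=\lceil\log_r(4/\epsilon)\rceil$ and
$s=\lceil160\epsilon^{-2}\rceil$. To avoid large denominators, we keep track of
the integer $\psi(S)=\sum_{x\in S}\lfloor\Delta/\deg x\rfloor$ in place
of~$\phi(S)$. It satisfies $\Delta\phi/2\leq\psi\leq\Delta\phi$.

A \emph{run} starts from a uniformly random vertex and simulates the active
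process, using Lemma~\ref{lem:sampler}, up to the first time $\sigma$ at which
the process has absorbed or $\psi\geq h\kappa$. It \emph{succeeds} if
$X_\sigma\neq\emptyset$. We then reset the at most $\sigma+1$ mutants. The
algorithm makes independent runs until $s$ of them have succeeded and returns
$s/T$, where $T$ is the number of runs.

Write $f=\fGr$ and let $p$ be the probability that a run succeeds. A successful
run ends at~$V$ or at a state with $\delta\phi\geq h$, so
Lemma~\ref{lem:known}(iii) gives
\[
    (1-\epsilon/4)\,p\leq(1-r^{-h})\,p\leq f\leq p\,.
\]
The variable $T$ has mean $s/p$ and variance at most $s/p^2$. By Chebyshev's
inequality, it is within a factor $1\pm\epsilon/4$ of its mean except with
probability $16/(\epsilon^2s)\leq\frac1{10}$. In that case,
\[
    (1-\epsilon)f\leq\frac{f}{1+\epsilon/4}\leq\frac sT
    \leq\frac f{(1-\epsilon/4)^2}\leq(1+\epsilon)f\,.
\]

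We now bound the running time. Since $\sigma\leq\sigma_{2h}$,
Lemma~\ref{lem:steps} gives $\expect[\sigma]=\bigO(1+\kappa hp)$. By
Lemma~\ref{lem:known}(iii) and the concavity of $z\mapsto1-r^{-z}$,
\[
    p\geq f\geq1-r^{-1/\kappa}\geq\frac{1-1/r}{\kappa}\,.
\]
By Wald's identity, the expected total number of moves and resets is
\[
    \frac sp\cdot\bigO(1+\kappa hp)=\bigO(s\kappa h)
    =\bigO\big(\kappa\,\epsilon^{-2}\log(2/\epsilon)\big)\,,
\]
and each takes expected time $\bigO(\log^4n)$. We abort if the runs take more
than ten times the resulting bound. By Markov's inequality, the probability of
aborting or returning a wrong answer is then at most
$\frac1{20}+\frac1{10}+\frac1{10}=\frac14$.
\end{proof}

We leave two questions open. The first is whether the fixation probability can
be approximated deterministically in polynomial time. The second concerns the
narrowest threshold in terms of the order of the graph, rather than its degrees.
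Our filters have $\Theta(k^5)$ vertices and so give width $\bigO(n^{-1/5})$,
while Theorem~\ref{thm:slope} shows that the width is always $\Omega(n^{-1/2})$.

\end{document}
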